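\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{Theorem}\textbf{\theTheorem.}\ }

\newcommand{\cO}{\mathscr O}
\newcommand{\cH}{\mathscr H}
\newcommand{\cC}{\mathscr C}
\newcommand{\cE}{\mathscr E}
\newcommand{\cI}{\mathscr I}
\newcommand{\cR}{\mathscr R}
\newcommand{\cT}{\mathscr T}
\newcommand{\sL}{\mathcal L}
\newcommand{\sW}{\mathcal W}
\newcommand{\A}{\mathbb A}
\newcommand{\MM}{\mathbb M}
\newcommand{\D}{\mathbf D}
\newcommand{\hR}{\widehat R}
\newcommand{\Om}{\Omega^{\bullet}}
\DeclareMathOperator{\AH}{hexp}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\sHom}{\underline{Hom}}

\title{Liftings modulo $p^2$ and the line bundle\\ on the derived critical locus}
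\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arinkin, C\u ald\u araru and Hablicsek showed that in characteristic $p$ the
twisted de Rham complex of a function $f$ differs from the Koszul complex of
$df$ by a line bundle on the derived critical locus. They trivialized this
bundle by means of a lifting modulo $p^2$ when the critical locus is smooth and
split to first order.

We treat critical loci with arbitrary singularities. Let $f$ be a proper
function with finitely many critical values on a variety of dimension at most
$p$ with trivial canonical bundle. We prove that a lifting exists if and only if
the line bundle of the family $\lambda f$ is trivial near $\lambda=0$, and that
the two complexes are then isomorphic for every $\lambda$. The hypothesis on the
canonical bundle cannot be dropped. For every $p$ we construct a pencil of curves
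on a surface which lifts to the full ring of Witt vectors, and for which the two
complexes are not isomorphic.
\end{abstract}

\section*{Introduction}

Let $X$ be a smooth connected variety of dimension $n$ over an algebraically
closed field $k$ of characteristic $p$, and let $F:X\to X'$ be its relative
Frobenius. Crystalline differential operators form an Azumaya algebra $D$ on
$T^*X'$. Arinkin, C\u ald\u araru and Hablicsek~\cite{ACH} attach to $D$ a line
bundle on the derived self-intersection of the zero section, and use it to give
the following form to the theorem of Deligne and Illusie~\cite{DI}.

\begin{Theorem}[\cite{DI,ACH}]\label{old}
For $p>n$ the following are equivalent: $X$ lifts to $W_2(k)$; the algebra $D$
splits on the first infinitesimal neighborhood of the zero section; the
associated line bundle is trivial; the complex $F_*\Om_X$ is formal.
\end{Theorem}

\para
Now let $f:X\to\A^1$ be a function with critical scheme $Z$. The same
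construction gives a line bundle on the derived critical locus of the Frobenius
twist $f'$. A trivialization of it yields an isomorphism
\begin{equation}\label{question}
F_*(\Om_X,\,d-df\wedge)\ \cong\ (\Om_{X'},\,df'\wedge)
\end{equation}
in $\D(X')$. This is a sheaf-theoretic form of the theorem of
Barannikov--Kontsevich and Sabbah~\cite{Sab}, which equates the dimensions of the
hypercohomology groups in characteristic zero.

The question of when \eqref{question} exists is raised in
\cite[Section~4]{ACH}. It is answered there positively when $p>n$, the pair
$(X,f)$ lifts to $W_2(k)$, the scheme $Z$ is smooth, $f|_Z$ is locally constant,
and the normal sequence of $Z$ splits. Ogus and Vologodsky~\cite[Section~4]{OV}
allow $Z$ to be singular, but they need $p$ to be large in terms of its
singularities. A decomposition for a related complex, with untwisted
differential, is proved in \cite[Appendix~D]{ESY}. For $f=0$, Petrov showed that
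formality can fail for liftable varieties of dimension $p+1$ \cite{Pet1}, and that
it holds for quasi-$F$-split varieties of any dimension~\cite{Pet2}.

\para
To extend Theorem~\ref{old} we consider all multiples of $f$ at once. On
$X'\times\A^1$ put
\[
M=F_*(\Om_X[\lambda],\,d-\lambda\,df\wedge),\qquad
K=(\Om_{X'}[\lambda],\,\lambda^p\,df'\wedge).
\]
These complexes differ by a line bundle $\sL$ on the derived zero locus of
$\lambda^p df'$, see Section~\ref{sec:bundle}. We write $M_c$, $K_c$, $\sL_c$ for
the fibers at $\lambda=c$. Thus $M_0\cong K_0$ is the formality of $F_*\Om_X$,
and $M_1\cong K_1$ is \eqref{question}. Our first result makes no assumption on
the singularities of $Z$.

\begin{Theorem}\label{main}
Assume that $n\le p$, that $f$ is proper with finitely many critical values, and
that the canonical bundle of $X$ is trivial. Then the following statements are
equivalent.
\begin{itemize}
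\item[(1)] The pair $(X,f)$ lifts to $W_2(k)$.
\item[(2)] $M$ and $K$ become isomorphic over $k[\lambda]/(\lambda^{p+1})$.
\item[(3)] $M\cong K$ in $\D(X'\times U)$ for some Zariski neighborhood $U$ of
$0\in\A^1$.
\item[(4)] $\sL$ is trivial over some Zariski neighborhood of $0\in\A^1$.
\end{itemize}
If they hold, then $\sL_c$ is trivial and $M_c\cong K_c$ for every $c\in k$.
\end{Theorem}

For the isomorphism \eqref{question} alone, the canonical bundle need only be
trivial near the critical locus, or near the connected components of it that one
is interested in.

\begin{Theorem}\label{local}
Assume that $n\le p$, that $f$ is proper with finitely many critical values, and
that $(X,f)$ lifts to $W_2(k)$. Let $V\subset X$ be an open subset with trivial
canonical bundle such that $V\cap Z$ is proper over $k$. Then, over $V'$, the
bundle $\sL_c$ is trivial and $M_c\cong K_c$ for every $c\ne0$.
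\end{Theorem}

\para
Theorem~\ref{old} has no hypothesis on the canonical bundle, so one would hope to
remove it here as well. This is impossible. On a curve $Z$ is finite or $df=0$,
so the first dimension in which \eqref{question} could fail is two.

\begin{Theorem}\label{counter}
For every $p$ there is a smooth surface $\widetilde X$ over $W(k)$, with a
projective morphism $\tilde f:\widetilde X\to\A^1_{W(k)}$, whose reduction
$(X,f)$ has finitely many critical values and satisfies $M_c\not\cong K_c$ for
every $c\neq0$. In particular \eqref{question} does not exist.
\end{Theorem}

The closest earlier example is that of \cite[Section~4]{OV}, a liftable surface
for which $D$ does not split on the formal neighborhood of the zero section. In
(\ref{cusp}) we show that \eqref{question} also fails for some polynomials on
$\A^2$, so a trivial canonical bundle does not suffice without a properness
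assumption. We do not know whether in Theorem~\ref{local} it is enough for $Z$,
rather than $f$, to be proper.

\para
A lifting modulo $p^2$ identifies $M$ with $K$ only to finite order in $\lambda$.
To go further we estimate the length of a torsion module in the cohomology of $M$
in two ways. The Hodge filtration bounds it above by $n-1$ times a certain
non-negative integer, and Frobenius bounds it below by $p$ times the same integer.
The integer is therefore zero, and this lets a volume form extend to a
trivialization of $\sL$.

Section~\ref{sec:back} collects background. In Section~\ref{sec:bundle} we study
$\sL$ and give a numerical criterion for its triviality, valid in every
dimension. Section~\ref{sec:lift} relates liftings to comparisons of finite
order. Theorems~\ref{main} and~\ref{local} are proved in
Section~\ref{sec:proper}, and Theorem~\ref{counter} in Section~\ref{sec:counter}.

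\section{Background on twisted de Rham complexes}\label{sec:back}

\para
We identify $\cO_{X'}$ with the sheaf of $p$-th powers in $\cO_X$, so that the
twist $g'$ of a function $g$ is $g^p$. Put $\omega=\Omega^n_{X'}$ and
$\theta=f^{p-1}df$. We write $H^i$ for hypercohomology, $\cH^i$ for cohomology
sheaves, and ${}_xA$ for the kernel of $x$ on a module $A$.

The Cartier isomorphism $\Omega^a_{X'}\cong\cH^a(F_*\Om_X)$ is multiplicative and
sends $dg'$ to $g^{p-1}dg$. We use \cite[Corollaires 2.3 and 2.4]{DI} in the
following form. If a smooth variety of dimension at most $p$ over a perfect field
lifts to $W_2$, then the Frobenius push-forward of its de Rham complex is formal.
If it is also proper, its Hodge-to-de Rham spectral sequence degenerates.

\para\label{duality}
The wedge product followed by the Cartier operator is a perfect pairing
$F_*\Omega^a_X\otimes F_*\Omega_X^{n-a}\to\omega$. Let $\eta$ be a closed
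$1$-form. By the Leibniz rule, the functor $(-)^\vee=\sHom(-,\omega[-n])$ exchanges
$F_*(\Om_X,d+\eta)$ and $F_*(\Om_X,d-\eta)$. It also exchanges the two complexes
$(\Om_{X'},\pm df')$.

\para\label{support}
In \'etale coordinates, $(\Om_X[u,\lambda],\,ud-\lambda\,df)$ is the Koszul
complex of the commuting operators $u\partial_i-\lambda\,\partial_if$. These act
by zero on its cohomology, and Jacobson's formula gives
\[
(u\partial_i-\lambda\,\partial_if)^p=-\lambda^p(\partial_if)^p .
\]
So the cohomology sheaves are killed by $\lambda^p$ times the ideal of $Z'$.

\para\label{descent}
Let $R=k[s]$ act on $\cO_{X'}$ through $s\mapsto f'$. Put $\mu=-\lambda^p$ and
$\hR=R[[\mu]]$, and define
\[
\hat\mu=\sum_{i\ge0}\mu^{p^i}s^{p^i-1}\in\hR,\qquad
\MM=(F_*\Om_X\otimes_R\hR,\ d-\hat\mu\,\theta).
\]
Note that $\hat\mu\equiv\mu \pmod{\mu^p}$. As in \cite{OV,ACH}, we use the
Artin--Hasse exponential $\AH(x)=\exp(\sum_i x^{p^i}/p^i)$. It satisfies
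$d\log\AH(\lambda f)=\lambda\,df-\hat\mu\,\theta$. Multiplication by
$\AH(\lambda f)$ is therefore an isomorphism
\begin{equation}\label{AH}
\MM\otimes_{\hR}R[[\lambda]]\ \cong\ M\otimes_{R[\lambda]}R[[\lambda]],
\end{equation}
which is the identity modulo $\lambda$. The ring $R[[\lambda]]$ is flat over
$R[\lambda]$ and free of rank $p$ over $\hR$.

\section{The associated line bundle}\label{sec:bundle}

In this section $X$, $f$ and $p$ are arbitrary. We first recall the construction
of \cite{ACH}, carrying along the parameter $\lambda$.

\para
The connection $E=(\cO_X[\lambda],d-\lambda\,df)$ has $p$-curvature
$-\lambda^pdf'$. So $F_*E$ splits $D$ along the section $j=-\lambda^pdf'$ of
$T^*X'\times\A^1$, and $F_*\cO_X$ splits it along the zero section $i$. Let $\sW$
be the derived intersection of these two sections. The two splittings differ on
$\sW$ by the line bundle
\[
\sL=\sHom_D(F_*\cO_X|_\sW,\,F_*E|_\sW).
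\]
The computation of \cite[Section~4]{ACH} gives
$M\cong\mathbf R\sHom_{i^*D}(F_*\cO_X,\,i^!j_*F_*E)$. We have
$i^!=\omega[-n]\otimes i^*$, and $\cO_\sW$ is a Koszul complex. By base change we
get, in $\D(X'\times\A^1)$,
\begin{equation}\label{ML}
M\cong\omega[-n]\otimes\sL,\qquad K\cong\omega[-n]\otimes\cO_\sW .
\end{equation}

\begin{Lemma}\label{generator}
Let $U$ be an open subset or a closed point of $\A^1$. Over $X'\times U$ the
following are equivalent: (a) $\sL$ is trivial; (b) $M\cong K$; (c) some class in
$H^n(\omega^{-1}\otimes M)$ generates the sheaf $\cH^n(\omega^{-1}\otimes M)$.
\end{Lemma}

\begin{proof}
By \eqref{ML}, (a) implies (b). The section $1$ of $\cO_\sW$ shows that (b) implies
(c). A class as in (c) is a section of $\sL$ which generates it on the classical
truncation of $\sW$, and such a section is a trivialization.
\end{proof}

\para\label{additive}
Let $W$ be the derived zero locus of $df'$. Its truncation is $Z'$. The natural
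map $W\times\A^1\to\sW$ is an isomorphism away from $\lambda=0$. Let $L$ be the
pull-back of $\sL$ to $W\times\A^1$, so that $L_c=\sL_c$ for $c\ne0$. We claim that
\[
L_0\cong\cO_W,\qquad L_{c_1+c_2}\cong L_{c_1}\otimes L_{c_2}.
\]
This comes from the tensor structure on $D$ described in \cite[Appendix]{OV}. Let
$\mathscr G\to T^*X'$ be the gerbe of splittings of $D$. Its points over an
$X'$-scheme $T$ are the line bundles on $X\times_{X'}T$ with an integrable
connection relative to $T$. Tensor product makes $\mathscr G$ a group stack over
$X'$, and the $p$-curvature $\mathscr G\to T^*X'$ is a flat homomorphism with
kernel $B\mathbb G_m$. The connection $E$ defines a homomorphism
$\mathbb G_a\times X'\to\mathscr G$ lifting $\lambda\mapsto-\lambda^pdf'$. Over $W$
the linear map $df'$ has a tautological null-homotopy. So over $W$ this
homomorphism factors through a homomorphism $\mathbb G_a\times W\to B\mathbb G_m$.
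The latter classifies $L$, which proves the claim.

\begin{Proposition}\label{criterion}
If $Z$ is proper over $k$, the following are equivalent.
\begin{itemize}
\item[(a)] $\sL_c$ is trivial for all $c\ne0$.
\item[(b)] $M_c\cong K_c$ for all $c\ne0$.
\item[(c)] $\dim H^{n+1}(\omega^{-1}\otimes M_c)=
\dim H^{n+1}(\omega^{-1}\otimes K_1)$ for infinitely many $c$.
\end{itemize}
\end{Proposition}

\begin{proof}
Since $K_c\cong K_1$ for $c\neq0$, only (c)$\Rightarrow$(a) needs proof. The
complex $C=\mathbf R\Gamma(W\times\A^1,L)$ is perfect over $k[\lambda]$, with fibers
$\mathbf R\Gamma(W,L_c)$. By \eqref{ML}, condition (c) says that
$\dim H^1(W,L_0)$ is the rank of $H^1(C)$. Hence $H^1(C)$ has no
$\lambda$-torsion, and the section $1$ of $L_0$ extends to a section of $L$.

The zero locus of this section in $Z'\times\A^1$ is proper over $\A^1$ and misses
$\lambda=0$. So $L_c$ is trivial for all but finitely many $c$. By
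(\ref{additive}), the $c$ for which $L_c$ is trivial form a subgroup of $k$. This
subgroup is therefore all of $k$.
\end{proof}

\section{Liftings and comparisons of finite order}\label{sec:lift}

The first result of this section holds for arbitrary $X$ and $f$. For $f=0$ it is
the converse part of the Deligne--Illusie theorem \cite[Section~3]{DI}; see also
\cite{Sri} for an explicit construction of the lifting in that case.

\begin{Proposition}\label{converse}
If $M$ and $K$ become isomorphic over $k[\lambda]/(\lambda^{p+1})$, then $(X,f)$
lifts to $W_2(k)$.
\end{Proposition}

\begin{proof}
Let $Z^1\subset F_*\Omega^1_X$ be the sheaf of closed forms. Consider the complex
in degrees $0$ and $1$
\[
\cT=[\,F_*\cO_X\oplus\cO_{X'}\longrightarrow Z^1\,],\qquad (g,b)\mapsto dg+b\,\theta.
\]
By \eqref{AH}, $M/\lambda^{p+1}$ is isomorphic to the de Rham complex with
differential $d+\lambda^p\theta$. The formulas $(g,b)\mapsto b+\lambda^pg$ and
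$\eta\mapsto\lambda^p\eta$ give a map of complexes from $\cT$ to it. Compose this
map with the given isomorphism, and then take the coefficient of $\lambda^p$ in
the degree zero term of $K/\lambda^{p+1}$. We obtain a morphism
$\rho:\cT\to\cO_{X'}$ in $\D(X')$.

The restriction of $\rho$ to $\cO_{X'}\subset F_*\cO_X$ is the automorphism of
$\cO_{X'}$ induced on $\cH^0$ by $M_0\cong K_0$. We rescale $\rho$ so that this is
the identity. Push the triangle $\cT\to\cT^0\to Z^1$ forward along $\rho$. The
result is an extension
\[
0\to\cO_{X'}\to\cE\to Z^1\to0
\]
together with a map $\cT^0\to\cE$ over $Z^1$. This map consists of a lift
$\iota:F_*\cO_X\to\cE$ of $d$ which is the identity on $\cO_{X'}$, and a global
section $e_f$ of $\cE$ over $\theta$.

Let $\widetilde\cO$ be the sheaf of pairs $(g,e)\in\cO_X\times\cE$ such that $e$
lies over $g^{p-1}dg$. With $S(x,y)=((x+y)^p-x^p-y^p)/p\in\mathbb Z[x,y]$, put
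\begin{align*}
(g_1,e_1)+(g_2,e_2)&=(g_1+g_2,\ e_1+e_2+\iota S(g_1,g_2)),\\
(g_1,e_1)\cdot(g_2,e_2)&=(g_1g_2,\ g_1^pe_2+g_2^pe_1).
\end{align*}
Since $S$ is a symmetric cocycle, homogeneous of degree $p$, this is a commutative
ring. It is a square-zero extension of $\cO_X$ by $\cO_{X'}$, and
$p\cdot(g,e)=(0,-g^p)$. Thus $\widetilde\cO$ is a flat lifting of $\cO_X$ to
$\mathbb Z/p^2$. It is a $W_2(k)$-algebra because $k$ is perfect, and its section
$(f,e_f)$ lifts $f$.
\end{proof}

\para
Assume from now on that $n\le p$. Let $N=(\Om_{X'}[\mu],-\mu\,df')$, so that
$K=N\otimes_{k[\mu]}k[\lambda]$. Give $\mu^b\Omega^a_{X'}$ the \emph{weight}
$n-a+b$. The differential preserves weights. Let $Q$ be the quotient of $N$ by its
part of weight at least $p$:
\[
Q^a=\Omega^a_{X'}\otimes k[\mu]/(\mu^{p-n+a}).
\]
The next statement is a variant of the cohomology comparison of Ogus and
Vologodsky~\cite{OV}. We prove it using their torsor of Frobenius liftings.

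\begin{Proposition}\label{comparison}
If $(X,f)$ lifts to $W_2(k)$, there is a morphism $\psi:\MM\to Q$ in the derived
category of $\cO_{X'}\otimes_R\hR$-modules such that $\MM/\mu\to Q/\mu Q$ is an
isomorphism on $\cH^a$ for $a>n-p$.
\end{Proposition}

\begin{proof}
Let $(\widetilde X,\tilde f)$ be a lifting. The local liftings $\phi$ of Frobenius
to $\widetilde X$ form an affine bundle over $X$. Let $\mathscr A$ be its sheaf of
polynomial functions. A function $g$ on $\widetilde X$ defines the section
$\delta g:\phi\mapsto(\phi(g)-g^p)/p$ of $\mathscr A$. In \'etale coordinates
$x_i$ we have $\mathscr A=\cO_X[y_1,\dots,y_n]$ with $y_i=\delta x_i$, and
\[
\delta g=\delta_0g+\sum(\partial_ig)^py_i,\qquad
d(\delta_0g)=\sum(\partial_ig)^px_i^{p-1}dx_i-g^{p-1}dg .
\]
Here $\delta_0g$ is the value of $\delta g$ at the lifting $x_i\mapsto x_i^p$.

Consider the graded commutative algebra
$\cC=F_*(\mathscr A\otimes\Om_X)\otimes_{\cO_{X'}}\Om_{X'}$. Define a differential
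$\nabla$ on it locally as the derivation which is $d$ on $\Om_X$, is zero on
$\Om_{X'}$, and sends $y_i$ to $dx_i'-x_i^{p-1}dx_i$. The formulas above give
$\nabla\delta g=dg'-g^{p-1}dg$ for all $g$, so $\nabla$ does not depend on the
coordinates. In particular $\alpha=\delta\tilde f$ satisfies
\begin{equation}\label{alpha}
\nabla\alpha=df'-\theta .
\end{equation}

Filter $\cC$ by the total degree in the $y_i$ and $dx_i'$, and put
$V=(\cC_{<p}\otimes_R\hR,\ \nabla+\hat\mu\,\theta)$. This is a bounded complex of
locally free modules of finite rank. Locally, its $m$-th graded piece is the
tensor product of the zeroth one with the part of total degree $m$ of the de Rham
complex of $k[y_1,\dots,y_n]$. The latter is acyclic for $0<m<p$. Thus
$(F_*\Om_X\otimes_R\hR,\,d+\hat\mu\,\theta)\to V$ is a quasi-isomorphism. By
(\ref{duality}), so is its dual $V^\vee\to\MM$, taken over $\cO_{X'}\otimes_R\hR$.

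Let $Q^*=\bigoplus\mu^{-b}\Omega^a_{X'}$, summed over $b\ge0$ and $a+b<p$, with
differential $\mu\,df'$. Positive powers of $\mu$ are set equal to zero. Define
\[
\Psi:Q^*\longrightarrow\mu^{1-p}V/\mu V,\qquad
\Psi(\mu^{-b}\eta)=\sum_{i=0}^b\mu^{i-b}\,\frac{\alpha^i}{i!}\,\eta .
\]
The $i$-th term has filtration degree at most $a+i<p$. The map $\Psi$ is
$\cO_{X'}[\mu]$-linear. It commutes with the differentials by \eqref{alpha}, since
$\hat\mu$ acts as $\mu$ on the target.

Dualize $\Psi$ over $\cO_{X'}$, pairing $\mu^{-b}$ with $\mu^b$. We get a map
$V^\vee/\mu^p\to Q$, and hence $\psi$. Modulo $\mu$ it is dual to the inclusion
$\bigoplus_{a<p}\Omega^a_{X'}[-a]\to\cC_{<p}$. The formula for $\nabla y_i$ shows
that this inclusion induces the Cartier isomorphism on $\cH^a$ for $a<p$. All the
cohomology sheaves involved are locally free, so the assertion follows by
duality.
\end{proof}

\section{Applications to proper functions}\label{sec:proper}

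Until the end of the proof of Proposition~\ref{count} we assume that $n\le p$,
that $f$ is proper and non-constant with finitely many critical values, and that
$(X,f)$ lifts to $W_2(k)$. The fibers of $f$ have dimension $n-1$, so
\begin{equation}\label{vanish}
H^i(X,\cO_X)=0\qquad\text{for }i\ge n.
\end{equation}

\begin{Proposition}\label{count}
For $j>n$ the module $E^j=H^j(\Om_X[u],\,ud-df)$ has no $u$-torsion. Moreover,
$\psi:H^n(\MM)\to H^n(Q)$ is surjective.
\end{Proposition}

The proof is a comparison of lengths, in the spirit of \cite{DI} and of the
theory of Fontaine modules for smooth morphisms in \cite[Section~4.6]{OV}.

\para
Let $P=F_*(\Om_X[u,\lambda],\,ud-\lambda\,df)$ and $\bar P=P/uP$. We grade $P$ by
giving $\Omega^a_X$ weight $n-a$ and giving $u$ and $\lambda$ weight $1$.
Subscripts will denote weights. Since $f$ is proper, $H^j(P)$ is a finitely
generated graded $R[u,\lambda]$-module. Setting $u$ or $\lambda$ equal to $1$ is an
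exact functor on graded modules, so
\[
H^j(P)/(u-1)=H^j(M),\qquad H^j(P)/(\lambda-1)=E^j.
\]
By (\ref{support}), a non-zero element of $R$ kills $E^j$ and
$H^j(M)[\lambda^{-1}]$. In particular $E^j$ is finitely generated over $k[u]$. Its
rank $r_j$ is also the dimension of $H^j(M)\otimes k(\lambda)$. With
$\beta_j=\dim{}_uE^j$ we have
\begin{equation}\label{betti}
\dim H^j(K_1)=\dim H^j(\Om_X,df)=r_j+\beta_j+\beta_{j+1}.
\end{equation}

Fix $j>n$. Let $\nu$ be the dimension of the $R$-torsion submodule of the finitely
generated $R$-module ${}_\lambda H^j(\bar P)$. The complex $N$ is the Frobenius
twist of $(\Om_X[\lambda],-\lambda\,df)$, and torsion over $k[f]$ is the same as
torsion over $k[f^p]$. So $\nu$ is also the dimension of the $R$-torsion submodule
of ${}_\mu H^j(N)$. Let $b$ be the dimension of the space of elements of $H^j(M)$
which are torsion over both $R$ and $k[\lambda]$.

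\begin{Lemma}\label{upper}
We have $b\le(n-1)(\beta_j+\nu)$.
\end{Lemma}

\begin{proof}
We first show that ${}_uH^j(P)$ is $R$-torsion. Where $f$ is smooth, the inclusion
$df\wedge\Omega^{\bullet-1}_X[u]\subset P$ is a quasi-isomorphism modulo $u$. It is
then a quasi-isomorphism, by induction on the weight. Hence
\[
H^j(P)\otimes_Rk(s)\cong H^{j-1}(\Om_Y[u],\,ud),
\]
where $Y$ is the generic fiber of $f$, regarded over $k(t)$. Over the perfect
closure of $k(t)$ the variety $Y$ lifts to $W_2$: pull back $\tilde f$ along the
Teichm\"uller representative of $t$. So its Hodge-to-de Rham spectral sequence
degenerates, and the module above has no $u$-torsion.

Let $B\subset H^j(P)$ be the graded submodule of elements which are torsion over
both $R$ and $k[u,\lambda]$. It is a finitely generated torsion
$k[u,\lambda]$-module. The space $B/(u-1)$ has dimension $b$, so $\dim B_w=b$ for
$w\gg0$. The module $B/(\lambda-1)$ is the $k[u]$-torsion submodule of $E^j$.

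By the first paragraph, $ux\in B$ implies $x\in B$. Therefore $B/uB$ is a
submodule of $H^j(\bar P)$, and ${}_uB={}_uH^j(P)$ is a quotient of
$H^{j-1}(\bar P)$. Put
\[
\gamma_w=\dim(B_w/uB_{w-1}),\qquad \kappa_w=\dim\ker(u:B_{w-1}\to B_w).
\]
Both numbers equal $\beta_j$ for $w\gg0$.

For $w\ge n-1$, the cokernel of the injection $\lambda:\bar P_w\to\bar P_{w+1}$ is
$F_*\cO_X$ or zero. By \eqref{vanish}, this map is surjective on $H^{j-1}$ and
injective on $H^j$. Thus $\gamma_w\le\gamma_{w+1}$ and $\kappa_w\ge\kappa_{w+1}$ in
this range. It follows that
\[
\dim B_w-\dim B_{w-1}=\gamma_w-\kappa_w\le\beta_j-\beta_j=0\qquad(w\ge n-1).
\]
Since $B_{-1}=0$, we get $b\le\dim B_{n-2}\le\gamma_0+\dots+\gamma_{n-2}$. Finally,
the kernel of $\lambda$ on $B/uB$ has total dimension at most $\nu$. So
$\gamma_w\le\beta_j+\nu$ for every $w$.
\end{proof}

\begin{Lemma}\label{lower}
We have $b\ge p(\beta_j+\nu)$. The cokernel $I$ of
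$H^{j-1}(\MM)\to H^{j-1}(Q)$ satisfies $\dim I/\mu I=\beta_j$.
\end{Lemma}

\begin{proof}
Let $G$ be the fiber of $\psi$, and put $\bar G=G\otimes^{\mathbf L}_{k[\mu]}k$. Let
$\Phi$ be the fiber of $\MM/\mu\to Q/\mu Q$. By Proposition~\ref{comparison},
$\Phi=0$ if $n<p$ and $\Phi=\cO_{X'}$ if $n=p$. So \eqref{vanish} gives
identifications
\begin{equation}\label{ident}
A:=H^{j-1}(\MM/\mu)=H^{j-1}(Q/\mu Q)=H^{j-1}(N/\mu).
\end{equation}

The factorization of $\MM/\mu\to Q/\mu Q$ through $Q\otimes^{\mathbf L}_{k[\mu]}k$
gives a triangle ${}_\mu Q\to\bar G\to\Phi$. The complex ${}_\mu Q$ is isomorphic
to $K_1$, with its degree zero term removed if $n=p$. Using \eqref{vanish} again,
we find $H^i(\bar G)\cong H^i(K_1)$ for $i>n$.

For such $i$, the module $H^i(G)$ is finitely generated over $\hR$, and it is
finite-dimensional modulo $\mu$. Hence it is finitely generated over $k[[\mu]]$.
Its rank is $r_i$, by \eqref{AH} and because $\mu^pQ=0$. The numbers
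$\dim{}_\mu H^i(G)$ therefore satisfy the same relations \eqref{betti} as the
$\beta_i$. Descending induction on $i$ gives $\dim{}_\mu H^j(G)=\beta_j$.

The module $I$ is the kernel of $H^j(G)\to H^j(\MM)$. It is killed by $\mu^p$, so
it is finite-dimensional. The space ${}_\mu H^j(G)$ is the image of the connecting
map from $H^{j-1}(\bar G)$. The map $H^{j-1}(\bar G)\to H^{j-1}(\MM/\mu)$ is zero by
\eqref{ident}. Hence ${}_\mu H^j(G)\subset I$, and
$\dim I/\mu I=\dim{}_\mu I=\beta_j$.

Let $A_\MM$ and $A_N$ be the images in $A$ of $H^{j-1}(\MM)$ and $H^{j-1}(N)$. Since
$A$ lies in weights less than $p$, we have
$A_N=H^{j-1}(N)/\mu=H^{j-1}(Q)/\mu$. Thus $A_\MM\subset A_N$, with quotient
$I/\mu I$. Moreover $A/A_\MM={}_\mu H^j(\MM)$ and $A/A_N={}_\mu H^j(N)$. We obtain an
exact sequence of $R$-modules
\[
0\to I/\mu I\to{}_\mu H^j(\MM)\to{}_\mu H^j(N)\to0 .
\]
The first term is $R$-torsion. So the $R$-torsion submodule of the middle term has
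dimension $\beta_j+\nu$. By \eqref{AH}, the kernel of $\lambda^p$ on $H^j(M)$ is a
sum of $p$ copies of the middle term, as an $R$-module.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{count}]
Since $n-1<p$, the two lemmas give $\beta_j=\nu=0$. Then $I=\mu I$, so $I=0$. The
case $j=n+1$ is the asserted surjectivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
If $f$ is constant, use \cite{DI} and Lemma~\ref{generator}. Otherwise, note that
$V\cap Z$ is open and closed in $Z$. By (\ref{support}), the hypercohomology of
$(\Om_V[u],\,ud-df)$ in degree $j$ is a direct summand of $E^j$. By
Proposition~\ref{count} it has no $u$-torsion in degrees $n+1$ and $n+2$. So
$\dim H^{n+1}(V',K_1)$ equals its rank in degree $n+1$. This rank is
$\dim H^{n+1}(V',M_c)$ for all but finitely many $c$. Since $\omega$ is trivial on
$V'$, Proposition~\ref{criterion} applies to $V$.
\end{proof}

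\begin{proof}[Proof of Theorem~\ref{main}]
Statements (3) and (4) are equivalent by Lemma~\ref{generator}. They imply (2),
and (2) implies (1) by Proposition~\ref{converse}.

Assume (1). If $f$ is constant, (3) follows from \cite{DI}. Otherwise, a nowhere
vanishing section of $\omega$ defines a class in $H^n(Q)$, which lifts to
$H^n(\MM)$ by Proposition~\ref{count}. The reduction of the lift modulo $\mu$
generates $\cH^n(F_*\Om_X)$. By \eqref{AH}, this reduction is also the reduction
modulo $\lambda$ of a class $\xi\in H^n(M)$.

The top cohomology sheaf commutes with base change. So the closed subset of
$X'\times\A^1$ on which $\xi$ fails to generate $\cH^n(M)$ misses $\lambda=0$. By
(\ref{support}) it lies in $Z'\times\A^1$. As $Z'$ is proper, its image in $\A^1$
is a finite set not containing $0$. Lemma~\ref{generator} now gives (3).

The last assertion follows from (3) and (4) when $c=0$, and from
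Theorem~\ref{local} when $c\neq0$.
\end{proof}

\section{A liftable pencil with non-trivial line bundle}\label{sec:counter}

Following \cite{ACH}, call a unit $g$ on $F^{-1}(Z')$ an \emph{approximate
exponential} of $cf$ if $dg=c\,g\,df$ in $\Omega^1_X|_{F^{-1}(Z')}$.

\begin{Lemma}\label{exp}
If $M_c\cong K_c$, then $cf$ has an approximate exponential.
\end{Lemma}

\begin{proof}
The restriction of $K_c$ to $Z'$ has zero differential. Its section $1$ corresponds
to a solution $g$ of $dg=c\,g\,df$ on $F^{-1}(Z')$ whose restriction to each fiber
of $F$ is non-zero. On such a fiber $g$ generates a non-zero ideal of
$k[x_1,\dots,x_n]/(x_i^p)$ which is stable under all the $\partial_i$. Hence $g$ is
a unit.
\end{proof}

Our function will be an approximation of the ghost component $h^p+pv$ on a bundle
of Witt vectors of length two over a curve. We build this bundle first, and then
cut down to a surface.

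\para
Put $l=4p+1$ and $r=6p+1$, so that $r\le2l\le pl$. Let $C$ be a hyperelliptic curve
of genus $l$ over $k$, with a Weierstrass point $o$. The property we need is that no
function regular on $C\setminus o$ has a pole of odd order at most $2l-1$ at $o$.

Lift $(C,o)$ to a pointed smooth projective curve $(\widetilde C,\tilde o)$ over
$W(k)$. Let $U_1=\widetilde C\setminus\tilde o$. Let $U_2$ be an affine
neighborhood of $\tilde o$ in which $\tilde o$ has an equation $\varpi$. Take
variables $x,y,h,v$ of weights $1,1,l,pl$. Over $U_1\cap U_2$ put
\[
a=\varpi^{-r}x^l,\qquad h_2=h+a,\qquad v_2=v+\frac{h^p+a^p-(h+a)^p}{p}.
\]
We also write $h_1=h$. Define a sheaf of graded algebras $\cR$ on $\widetilde C$ by
\[
\cR|_{U_1}=\cO[x,y,h,v],\qquad
\cR|_{U_2}=\cO[x/\varpi,\ y/\varpi,\ h_2/\varpi,\ v_2/\varpi].
\]
Let $J\subset\cR$ be the ideal of elements of positive weight.

Since $pl\ge2l-1$, we have $H^1(\widetilde C,\cO(pl\,\tilde o))=0$. So
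$\varpi^{-pr}=b_1-b_2$, with $b_1$ regular on $U_1$ and $\varpi^{pl}b_2$ regular on
$U_2$. Then
\begin{equation}\label{phi}
\varphi=h^p+pv+b_1x^{pl}=h_2^p+pv_2+b_2x^{pl}
\end{equation}
is a global section of $\cR$ of weight $pl$.

\begin{Lemma}\label{nounits}
Let $\kappa\in k^\times$. Let $u_i$ be sections of $\cR/(p,J^r)$ over $U_i$ with
$u_1=(1+\kappa a)u_2$. Then $u_1\equiv0\pmod J$.
\end{Lemma}

\begin{proof}
Set $y=0$, and write $u_1=\sum x^iA_i(h,v)$ and $u_2=\sum x^iB_i(h_2,v_2)$ as
polynomials of ordinary degree less than $r$. The coefficients of $A_i$ are regular
on $C\setminus o$. The coefficient of a monomial of degree $e$ in $B_i$ has a pole
of order at most $i+e<r$ at $o$.

Modulo $x^{l+1}$ we have $v_2=v-h^{p-1}a$. Put
$\partial=\partial_h-h^{p-1}\partial_v$. Comparing the coefficients of $x^0$ and of
$x^l$ gives $A_0=B_0$ and, since $r-l=2p$,
\[
A_l-B_l\equiv\varpi^{-r}(\partial A_0+\kappa A_0)\pmod{(h,v)^{2p}}.
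\]

Suppose that a monomial of degree less than $2p$ occurs in
$\partial A_0+\kappa A_0$. Its coefficient is regular on $C\setminus o$, and has a
pole of order $e\le2p$ at $o$. This order is even. The corresponding coefficient of
$A_l$ then has a pole of odd order $r+e\le8p+1=2l-1$, which is impossible.

Therefore $(\partial+\kappa)A_0=0$ in $k(C)[h,v]/(h^p,v^p)$. The derivation
$\partial$ acts nilpotently on this ring, because it lowers the weight. So $A_0$
vanishes in it, and in particular its constant term is zero.
\end{proof}

\para
We now compactify. Let $z$ be another variable of weight $1$. The scheme
$\Proj\cR[z]$ is a bundle over $\widetilde C$ with fiber $\mathbb P(1,1,1,l,pl)$. It
has relative dimension five over $W(k)$. It is smooth away from the locus
$x=y=z=0$, which has relative dimension two. Let $\widetilde T$ be its blow-up along
the section defined by $J$, with exceptional divisor $\widetilde E$ and projection
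$\pi:\widetilde T\to\widetilde C$. We omit tildes for the special fibers, and we
set $z=1$ near $\widetilde E$.

Put $m=pl+1$. Let $H$ be the pull-back of $\cO(q)$, where $q$ is a multiple of $pl$
so large that $H(-m\widetilde E)$ is very ample relative to $\widetilde C$. The
bundle $\pi_*H(-m\widetilde E)$ is the part of weight $q$ of $J^m\cR[z]$. Order its
monomials first by the exponent of $v$ and then by that of $h$. The transition
matrix is then triangular. So this bundle is an iterated extension of line bundles
$\cO(e\,\tilde o)$ with $e\ge m\ge2l+1$. It follows that $H(-m\widetilde E)$ is very
ample relative to $W(k)$.

Let $\widetilde S\subset\widetilde T$ be the intersection of three hypersurfaces of
large degree for this embedding, with general reductions modulo $p$. By Bertini's
theorem, $\widetilde S$ is a smooth projective surface over $W(k)$, and
$\Gamma=S\cap E$ is a smooth curve. The variety $E$ is smooth of dimension four.
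For large degree, the Koszul resolution of the ideal $\cI_{\Gamma/E}$, together
with Serre duality and Serre vanishing, gives
\begin{equation}\label{lefschetz}
H^i(E,\cI_{\Gamma/E}(-eE))=0\qquad\text{for } i=0,1\text{ and } 0\le e<r.
\end{equation}

\para
Choose sections $\epsilon_0,\epsilon_1$ of $H(-m\widetilde E)\subset H$ with general
reductions, and put
\[
s_0=z^{q-pl}\varphi+\epsilon_0,\qquad s_1=z^q+\epsilon_1 .
\]
The section $s_1$ does not vanish on $\Gamma$. On $S\setminus\Gamma$ the sections of
$H(-mE)$ generate the $1$-jets of $H$. So the curve $s_1=0$ in $S$ is smooth and
meets $s_0=0$ transversally. Define
\[
\widetilde X=\{s_0=t\,s_1\}\subset\widetilde S\times\A^1,\qquad\tilde f=t.
\]
This is the blow-up of $\widetilde S$ along the base locus of the pencil, with the
fiber at infinity removed. The base locus is \'etale over $W(k)$, so $\widetilde X$
is smooth. The morphism $\tilde f$ is projective. Its reduction $f$ has finitely
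many critical values, because the fiber at infinity is smooth.

\begin{proof}[Proof of Theorem~\ref{counter}]
Near $\Gamma$ the surface $X$ coincides with $S$. Let $\cI$ be the ideal of $\Gamma$
in it. We have $f\equiv\varphi\pmod{\cI^m}$. By \eqref{phi}, over $U_i$ we can write
\[
f=h_i^p+\rho_i,\qquad\rho_i\in\cI^{pl},\qquad \rho_1-\rho_2=a^p .
\]
The ideal $\cI^{pl}$ is locally generated by a $p$-th power. So
$df=d\rho_i\in\cI^{pl}\Omega^1_X$. Hence $Z$ contains $r\Gamma$, and $F^{-1}(Z')$
contains $pr\Gamma$. Since $r\le2l$, the ideal $\cI^{pl}$ has square zero on
$pr\Gamma$. There the unit $1+c\rho_i$ solves the equation $dg=c\,g\,df$.

Suppose that $M_c\cong K_c$ for some $c\ne0$, and let $g$ be given by
Lemma~\ref{exp}. On $pr\Gamma$ the unit $g/(1+c\rho_i)$ is killed by $d$. So it
equals $u_i^p$ for a unique unit $u_i$ on the part of $r\Gamma$ over $U_i$. We have
$u_1^p/u_2^p=1-c\,a^p$. That is,
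\[
u_1=(1+\kappa a)\,u_2,\qquad\text{where }\kappa^p=-c .
\]

The cocycle $1+\kappa a$ defines a line bundle on $rE$ which is trivial on $E$, and
$(u_1,u_2)$ is a section of its restriction to $r\Gamma$. The kernel of the
restriction map has a filtration with quotients $\cI_{\Gamma/E}(-eE)$ for
$0\le e<r$. By \eqref{lefschetz}, the section extends to $rE$. Since
$\pi_*\cO_{rE}=\cR/(p,J^r)$, Lemma~\ref{nounits} shows that the extension vanishes
on $E$. This contradicts the fact that $u_1$ is a unit.
\end{proof}

\para\label{cusp}
\textbf{Remark.} We end with an example that has trivial canonical bundle but is not
proper. Let $p\ge11$ and $e=(p-3)/2$. On $X=\A^2$ take
\[
f=3x^ey-x^{e-3}y^3 .
\]
This polynomial lifts to $\mathbb Z$. It has weight $p$ if $x$ and $y$ have weights
$2$ and $3$. Both of its partial derivatives are divisible by $x^3-y^2$, so the
curve $(x,y)=(\tau^2,\tau^3)$ maps to $Z$. Along this curve $f=2\tau^p$.

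Suppose that $g$ is an approximate exponential of $f$, normalized by $g(0)=1$. The
ideal of $F^{-1}(Z')$ is generated in weights greater than $p$. So the component
$g_p$ of weight $p$ satisfies $dg_p=df$. The ring $k[x^p,y^p]$ has no non-zero
element of weight $p$, and hence $g_p=f$. Then $g(\tau^2,\tau^3)$ is a unit of
$k[\tau]$ in which $\tau^p$ has coefficient $2$, which is absurd. By
Lemma~\ref{exp}, the isomorphism \eqref{question} does not exist.

\end{document}
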